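\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\PP}{\mathsf{PP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\coAM}{\mathsf{coAM}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the Complexity of Verifying\\ Approximate Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of checking whether a loop-free probabilistic program is $(\varepsilon,\delta)$-differentially private. The problem is $\coNP^{\sharpP^{\sharpP}}$-complete, already for any fixed rational $e^\varepsilon\geq1$ and $\delta\in(0,1)$. This closes a gap left open by Gaboardi, Nissim, and Purser (2020). It also shows that approximate privacy is strictly harder to verify than pure privacy unless the counting hierarchy collapses. We then classify the versions in which the verifier is allowed some slack. Slack in $\varepsilon$ removes exactly one level of counting, whereas slack in $\delta$ removes both. Our method extends to two basic questions about sampling circuits: comparing their statistical distance with a threshold is $\PP^{\PP}$-complete, and deciding the Blackwell order between two-state experiments is $\coNP^{\sharpP^{\sharpP}}$-complete.

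\vspace{1ex}
\noindent\textbf{Keywords:} differential privacy, program verification, counting hierarchy, statistical distance, Blackwell order
\end{abstract}

\newpage
\section{Introduction}

Differential privacy is the standard formal guarantee for computations on personal data \citep{DMNS2006}. Its widely used approximate form has two parameters. Changing one record may multiply the probability of an event by at most $e^\varepsilon$, up to an additive error $\delta$ \citep{DKMMN2006}. The guarantee is usually proved for an algorithm on paper, but the data are handled by a program. This raises a basic question: How hard is it to tell from the code whether a program meets the guarantee claimed for it?

The question arises whenever someone other than the designer must trust the claim. A statistical agency may publish the code of its disclosure system, and a company may submit its telemetry routine to an auditor. Checking is not a formality. Published algorithms have had incorrect privacy proofs \citep{LyuSuLi2017}, and correct algorithms have lost their privacy when implemented in finite precision \citep{Mironov2012}. The auditor can read and run the code, but the guarantee concerns every pair of neighboring inputs and every set of outputs.

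We work in the model of \citet{GNP2020}. A loop-free program with fair coin tosses is represented by a randomized Boolean circuit, and the verifier receives the circuit together with the privacy parameters. They prove that verifying pure privacy, the case $\delta=0$, is $\coNP^{\sharpP}$-complete. For approximate privacy, they prove $\coNP^{\sharpP}$-hardness and membership in $\coNP^{\sharpP^{\sharpP}}$, and they leave the gap between these bounds open. Their algorithm counts twice: once to find the probability of each output, and once more to add up the violations over all outputs. The open question is whether the second count is necessary.

Our main result (Theorem~\ref{thm:exact}) shows that it is. Verifying approximate privacy is $\coNP^{\sharpP^{\sharpP}}$-complete under many-one reductions, for every fixed rational $e^\varepsilon\geq1$ and $\delta\in(0,1)$. The obstacle to such a reduction is convexity. Each output contributes a convex function of its two probabilities to the total violation, and contributions are only ever added. A nested counting problem instead requires a sum of step functions. We overcome this with an exact identity that writes a step function, up to a constant, as a sum of absolute values of signed counts. As a by-product, comparing the statistical distance of two sampling circuits with a threshold is $\PP^{\PP}$-complete (Corollary~\ref{cor:tv}).

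Theorems~\ref{thm:eps-slack}--\ref{thm:delta-slack} concern a verifier who only has to separate programs that meet a guarantee from programs that violate a weaker one. The two parameters turn out to play different roles. When $\delta>0$, weakening $\varepsilon$ lowers the complexity to exactly $\coNP^{\sharpP}$. Weakening $\delta$ puts the problem in $\coAM$, near the bottom of the polynomial hierarchy. For pure privacy with $\varepsilon>0$, weakening $\varepsilon$ also moves the problem into the polynomial hierarchy, but it remains hard for the second level. Finally, Theorem~\ref{thm:blackwell} shows that deciding whether one two-state experiment is more informative than another, in the sense of Blackwell, is as hard as exact verification.

In summary, the difficulty of verification has three separate sources: finding the worst pair of inputs, adding up violations over outputs, and deciding whether a single output is a violation. Each source contributes a level of complexity, and our results show which relaxation removes which counting level.

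\paragraph{Related Literature.}

The closest work is \citet{GNP2020}. The upper bound in Theorem~\ref{thm:exact} is theirs, and the lower bounds in Theorems~\ref{thm:eps-slack} and~\ref{thm:delta-slack} are variants of their reductions. They also show that approximate privacy is in $\coNP^{\sharpP}$ when the output has logarithmic length, so a stronger lower bound must use long outputs. \citet{BGG2022} allow loops and obtain $\mathsf{PSPACE}$-completeness, with hardness persisting for pure privacy and under approximation. By contrast, we find that these variants have different complexities without loops, under standard assumptions. \citet{BCJSV2020} study decidability for richer programming languages. \citet{MurtaghVadhan2016} show that finding the optimal parameters for a composition of private mechanisms is $\sharpP$-complete. Their input is a list of privacy parameters, whereas ours is a program.

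Our results also relate to the complexity of comparing distributions. Distinguishing close from far pairs of sampling circuits is complete for statistical zero knowledge \citep{SahaiVadhan2003}, and exact properties such as equality of marginals are $\mathsf{C}_{=}\mathsf{P}$-complete \citep{Watson2015}. Exact statistical distance is $\sharpP$-complete for product distributions \citep{BGMMPV2023}, and its threshold problem is $\PP$-complete for acyclic labelled Markov chains \citep{Kiefer2018}. In those two models the probability of a given output is easy to compute. For circuits it is not. \citet{Liu2026} shows that choosing a Bayes-optimal action after one signal is $\PP$-hard, by letting the acceptance probability of a circuit move the posterior across a decision boundary. We use this device to move a likelihood ratio across $e^\varepsilon$; the randomized-response reduction of \citet{GNP2020} has a similar form. What is new here is the way exponentially many such comparisons are combined, so that the total violation counts how many of them succeed.

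\section{Model}

A \emph{program} $\psi$ is a Boolean circuit with input bits and independent fair random bits. We write $\psi_x$ for its output distribution on input $x$. Two inputs are \emph{neighbors} if they differ in one bit. A \emph{sampler} is a program without input bits. Loop-free probabilistic Boolean programs and such circuits can be translated into each other efficiently \citep{GNP2020}.

Write $t_+=\max\{t,0\}$. For distributions $P,Q$ and a number $\alpha\geq0$, let
\begin{equation}
\label{eq:divergence}
D_\alpha(P\|Q):=\sum_o\bigl(P(o)-\alpha Q(o)\bigr)_+=\max_{S}\bigl(P(S)-\alpha Q(S)\bigr),
\end{equation}
where $S$ ranges over sets of outputs. This quantity is convex and nonincreasing in $\alpha$, and $D_1$ is the statistical, or total variation, distance.

Throughout, $\alpha$ stands for $e^\varepsilon$. The program $\psi$ is $(\varepsilon,\delta)$-differentially private if and only if
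\[
D_\alpha(\psi_x\|\psi_{x'})\leq\delta
\qquad\text{for every ordered pair of neighbors }x,x'.
\]
In that case we call it \emph{$(\alpha,\delta)$-private}. The \emph{verification problem} is to decide, given $\psi$ and rational numbers $\alpha\geq1$ and $\delta\geq0$, whether $\psi$ is $(\alpha,\delta)$-private.

Hardness always refers to polynomial-time many-one reductions. By binary search, an oracle for a count is equivalent to an oracle for comparing that count with a threshold. Hence $\coNP^{\sharpP}=\coNP^{\PP}$ and $\coNP^{\sharpP^{\sharpP}}=\coNP^{\PP^{\PP}}$, and we use the latter notation from now on. Appendix~\ref{app:prelim} states the known results on which the proofs rely.

\section{Exact Verification}

\begin{theorem}
\label{thm:exact}
The verification problem is $\coNP^{\PP^{\PP}}$-complete. It remains so for every fixed pair of rational numbers $\alpha\geq1$ and $\delta\in(0,1)$.
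\end{theorem}

\begin{proof}[Proof Overview]
Let $\varphi(x,y,z)$ be a circuit with $y,z\in\{0,1\}^m$, and put $M=2^m$ and $t=M/2$. Let $c(x,y)$ be the number of $z$ that satisfy $\varphi$, and let $N(x)$ be the number of $y$ with $c(x,y)>t$. Deciding whether $N(x)\leq t$ for all $x$ is $\coNP^{\PP^{\PP}}$-complete. We want a program whose divergence at $x$ increases with $N(x)$ and depends on nothing else.

For any threshold $j$, one can build a pair of outputs whose contribution to \eqref{eq:divergence} is proportional to $|c-j|$, where $c=c(x,y)$. The step function we need is a difference of two such terms:
\[
2\cdot\one\{c>t\}-1=|c-t|-|c-t-1|.
\]
Outputs cannot contribute negatively, so the second term is not directly available. However, the absolute values at \emph{all} thresholds add up to a quadratic:
\[
\sum_{j=0}^{M}|c-j|+c(M-c)=\frac{M(M+1)}2.
\]
The concave term $c(M-c)$ is itself a count, namely of pairs consisting of one satisfying and one unsatisfying assignment. It can therefore be realized by outputs as well. We thus obtain exponentially many outputs whose total contribution does not depend on $c$. Omitting one of them has the same effect as subtracting it.

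We omit the threshold $t+1$ and use the threshold $t$ twice. Summing over $y$ gives a known constant plus $2N(x)$. It remains to move the comparison to likelihood ratio $\alpha$, to align the constant with $\delta$, and to ensure that changing a bit of $x$ never violates privacy. Appendix~\ref{app:proofs} gives the complete proof.
\end{proof}

Theorem~\ref{thm:exact} shows that the parameter $\delta$ changes the nature of the problem. A violation of pure privacy is witnessed by one output, which a nondeterministic machine can guess. A violation of approximate privacy may be spread over exponentially many outputs, and recognizing any one of them already requires counting. The next corollary makes the resulting separation precise. Here $\CH$ denotes the counting hierarchy.

\begin{corollary}
\label{cor:collapse}
If the verification problem belongs to $\coNP^{\PP}$, then $\CH=\coNP^{\PP}$. In particular, this collapse follows if verifying approximate privacy reduces to verifying pure privacy.
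\end{corollary}

Both counting levels are present even when there is only one pair of inputs. Taking $\alpha=1$ gives a statement that does not mention privacy.

\begin{corollary}
\label{cor:tv}
Deciding whether two samplers have statistical distance greater than a given rational $\delta$ is $\PP^{\PP}$-complete. It remains so for every fixed rational $\delta\in(0,1)$.
\end{corollary}

The smallest error probability in testing between two equally likely hypotheses $P$ and $Q$ is $(1-D_1(P\|Q))/2$. Corollary~\ref{cor:tv} therefore also determines the complexity of the exact Bayes error.

Our reduction needs fine precision twice. Likelihood ratios come exponentially close to $\alpha$, and the total violation comes exponentially close to $\delta$. The next section asks what happens when the verifier is excused from one of these two comparisons.

\section{Verification with Slack}

\begin{definition}[Gap verification]
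Fix rational numbers $1\leq\alpha\leq\alpha'$ and $0\leq\delta\leq\delta'<1$. The \emph{gap problem} with these parameters is to accept every $(\alpha,\delta)$-private program and to reject every program that is not $(\alpha',\delta')$-private.
\end{definition}

\subsection{Slack in the multiplicative parameter}

\begin{theorem}
\label{thm:eps-slack}
If $\alpha<\alpha'$ and $\delta=\delta'>0$, then the gap problem is $\coNP^{\PP}$-complete.
\end{theorem}

\begin{proof}[Proof Overview]
For the upper bound, guess two neighbors, with output distributions $P$ and $Q$. Approximate counting defines a set $S$ that contains every output with likelihood ratio above $\alpha'$ and no output with ratio at most $\alpha$. Any such set satisfies
\[
D_{\alpha'}(P\|Q)\leq P(S)-\alpha Q(S)\leq D_\alpha(P\|Q).
\]
Membership in $S$ is decidable in the polynomial hierarchy. By Toda's theorem, one level of counting then suffices to compare the middle term with $\delta$. For hardness, we use a program that reveals a private bit outright, with a probability determined by a counting problem.
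\end{proof}

Theorem~\ref{thm:eps-slack} attributes the inner count to outputs whose likelihood ratio is close to $\alpha$. Once these may be classified either way, only the sum over outputs must be exact. Pure privacy has no such sum, so the same slack removes exact counting altogether.

\begin{theorem}
\label{thm:pure-slack}
If $1<\alpha<\alpha'$ and $\delta=\delta'=0$, then the gap problem is $\Pi_2^p$-hard and belongs to $\Pi_3^p$. Under the derandomization hypothesis of Fact~\ref{fact:derandomization}, it is $\Pi_2^p$-complete.
\end{theorem}

\begin{proof}[Proof Overview]
The upper bounds guess one output and approximate its two probabilities. For hardness, let $c(y)$ count the $z$ that satisfy $\varphi(y,z)$. Depending on a private bit, the program outputs $y$ with weight $kc(y)$ or $kc(y)+1$, for a large constant $k$. The ratio of these weights is close to one if $c(y)\geq1$ and is infinite otherwise. Thus privacy expresses the sentence $\forall y\,\exists z\,\varphi(y,z)$.
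\end{proof}

The violation in this reduction occurs at an output of exponentially small probability. Slack in $\delta$ allows the verifier to overlook it.

\subsection{Slack in the additive parameter}

\begin{theorem}
\label{thm:delta-slack}
If $\delta<\delta'$, then the gap problem is $\coNP$-hard and belongs to $\coAM$. Under the derandomization hypothesis of Fact~\ref{fact:derandomization}, it is $\coNP$-complete.
\end{theorem}

\begin{proof}[Proof Overview]
A prover can demonstrate a violation by naming two neighbors and then telling their outputs apart. The verifier runs the program on a secretly chosen one of the two inputs and scores the prover's guess. With suitable scores, the best attainable mean is $D_\alpha$. Repetition separates a mean above $\delta'$ from a mean of at most $\delta$. This is a weighted form of the graph nonisomorphism protocol of \citet{GMW1991}, which \citet{SahaiVadhan2003} use for statistical distance.
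\end{proof}

Table~\ref{tab:summary} collects the results. The contrast between Theorems~\ref{thm:eps-slack} and~\ref{thm:delta-slack} holds however large the fixed slack in $\varepsilon$ and however small the fixed slack in $\delta$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|ccc}
 & No slack & Slack in $\varepsilon$ only & Slack in $\delta$\\ \hline
$\delta=0$ & $\coNP^{\PP}$ & $\Pi_2^{p}\ (\dagger)$ & $\coNP\ (\dagger)$\\
$\delta>0$ & $\coNP^{\PP^{\PP}}$ & $\coNP^{\PP}$ & $\coNP\ (\dagger)$
\end{tabular}
\caption{The class for which each problem is complete when $\varepsilon>0$. In the entries marked $(\dagger)$, hardness is unconditional and membership uses derandomization. The top-left entry is due to \citet{GNP2020}.}
\label{tab:summary}
\end{table}

\section{Comparing Experiments}

An auditor may wish to compare two programs instead of testing one against fixed parameters. A program with a single private bit is a \emph{two-state experiment}, that is, a pair $(P,Q)$ of samplers. The experiment $(P,Q)$ \emph{Blackwell dominates} $(P',Q')$ if some randomized map, not necessarily efficient, sends $P$ to $P'$ and $Q$ to $Q'$. The second program is then at least as private as the first for every choice of parameters. This order underlies the hypothesis-testing view of privacy \citep{KOV2015,DRS2022}.

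\begin{theorem}
\label{thm:blackwell}
Deciding Blackwell dominance between two-state experiments given by samplers is $\coNP^{\PP^{\PP}}$-complete.
\end{theorem}

\begin{proof}[Proof Overview]
Dominance holds if and only if $D_\alpha(P\|Q)\geq D_\alpha(P'\|Q')$ for all $\alpha\geq0$. It suffices to check the likelihood ratios of the first experiment, which gives the upper bound. For hardness, there are no longer many inputs to carry the variable $x$. We instead assign each $x$ its own interval of likelihood ratios. Within that interval, the second experiment runs the construction behind Theorem~\ref{thm:exact}, and the first runs a fixed benchmark. The required inequality holds throughout the interval exactly when $N(x)\leq M/2$.
\end{proof}

Thus the quantifier over decision problems in the Blackwell order is as costly as the quantifier over neighboring inputs in differential privacy, even with only two states.

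\section{Discussions}

\paragraph{Restricted programs.}
The second counting level requires both long outputs and output probabilities that are hard to compute. With logarithmically many output bits, the problem is in $\coNP^{\PP}$ \citep{GNP2020}. The same bound holds for any class of programs whose output probabilities are computable in polynomial time, because \eqref{eq:divergence} is then a sum of efficiently computable terms. Our lower bounds concern the worst case and do not preclude efficient verification of structured mechanisms.

\paragraph{Implications for verification tools.}
A natural strategy is to translate a privacy question into polynomially many calls to an exact model counter, or to a solver that maximizes a model count over some of the variables. For pure privacy, the second kind of solver suffices. Theorem~\ref{thm:exact} shows that exact verification of approximate privacy is equivalent to a problem with one more counting quantifier. Theorems~\ref{thm:eps-slack} and~\ref{thm:delta-slack} identify what a tool can give up to avoid it. Tolerating an error in $\varepsilon$ returns the problem to the level of pure privacy, and tolerating an additive error in $\delta$ removes the need for exact counting.

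\paragraph{Scope of the classification.}
The reduction for Theorem~\ref{thm:exact} runs in time polynomial in the bit lengths of $\alpha$ and $\delta$, so it also covers exponentially small $\delta$. Theorem~\ref{thm:delta-slack}, by contrast, does not apply to exponentially small slack. The marked entries of Table~\ref{tab:summary} are tight only under derandomization. We also do not classify the boundary case $\alpha=1$ and $\delta=\delta'=0$, in which an accepted program must ignore its input in distribution.

\section{Conclusions}

We have shown that verifying $(\varepsilon,\delta)$-differential privacy of loop-free programs is complete for $\coNP^{\sharpP^{\sharpP}}$, one counting level above pure privacy. The proof rests on the observation that a sum of absolute values can simulate subtraction when it is allowed exponentially many terms. The same observation determines the complexity of exact statistical distance and of the two-state Blackwell order for samplers.

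The two counting levels correspond to the two privacy parameters. Precision in $\varepsilon$ is responsible for the inner count, and precision in $\delta$ for the outer one. A natural next step is to determine, for the restricted languages in which private mechanisms are actually written, which of these levels remain.

\begin{thebibliography}{99}

\bibitem[Babai and Moran(1988)]{BabaiMoran1988}
L.~Babai and S.~Moran.
Arthur--Merlin games: A randomized proof system, and a hierarchy of complexity classes.
\emph{Journal of Computer and System Sciences}, 36(2):254--276, 1988.

\bibitem[Barthe et~al.(2020)]{BCJSV2020}
G.~Barthe, R.~Chadha, V.~Jagannath, A.~P. Sistla, and M.~Viswanathan.
Deciding differential privacy for programs with finite inputs and outputs.
In \emph{LICS}, 2020.

\bibitem[Bhattacharyya et~al.(2023)]{BGMMPV2023}
A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and N.~V. Vinodchandran.
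On approximating total variation distance.
In \emph{IJCAI}, 2023. arXiv:2206.07209.

\bibitem[Blackwell(1953)]{Blackwell1953}
D.~Blackwell.
Equivalent comparisons of experiments.
\emph{Annals of Mathematical Statistics}, 24(2):265--272, 1953.

\bibitem[Bun et~al.(2022)]{BGG2022}
M.~Bun, M.~Gaboardi, and L.~Glinskih.
The complexity of verifying Boolean programs as differentially private.
In \emph{CSF}, 2022. arXiv:2309.04642.

\bibitem[Dong et~al.(2022)]{DRS2022}
J.~Dong, A.~Roth, and W.~J. Su.
Gaussian differential privacy.
\emph{Journal of the Royal Statistical Society, Series B}, 84(1):3--37, 2022.

\bibitem[Dwork et~al.(2006a)]{DKMMN2006}
C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor.
Our data, ourselves: Privacy via distributed noise generation.
In \emph{EUROCRYPT}, 2006.

\bibitem[Dwork et~al.(2006b)]{DMNS2006}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
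In \emph{TCC}, 2006.

\bibitem[Gaboardi et~al.(2020)]{GNP2020}
M.~Gaboardi, K.~Nissim, and D.~Purser.
The complexity of verifying loop-free programs as differentially private.
In \emph{ICALP}, LIPIcs 168, Article 129, 2020. arXiv:1911.03272.

\bibitem[Goldreich et~al.(1991)]{GMW1991}
O.~Goldreich, S.~Micali, and A.~Wigderson.
Proofs that yield nothing but their validity or all languages in NP have zero-knowledge proof systems.
\emph{Journal of the ACM}, 38(3), 1991.

\bibitem[Goldwasser and Sipser(1986)]{GoldwasserSipser1986}
S.~Goldwasser and M.~Sipser.
Private coins versus public coins in interactive proof systems.
In \emph{STOC}, 1986.

\bibitem[Jerrum et~al.(1986)]{JVV1986}
M.~R. Jerrum, L.~G. Valiant, and V.~V. Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoretical Computer Science}, 43:169--188, 1986.

\bibitem[Kairouz et~al.(2015)]{KOV2015}
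P.~Kairouz, S.~Oh, and P.~Viswanath.
The composition theorem for differential privacy.
In \emph{ICML}, 2015.

\bibitem[Kiefer(2018)]{Kiefer2018}
S.~Kiefer.
On computing the total variation distance of hidden Markov models.
In \emph{ICALP}, 2018. arXiv:1804.06170.

\bibitem[Klivans and van Melkebeek(2002)]{KvM2002}
A.~R. Klivans and D.~van Melkebeek.
Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses.
\emph{SIAM Journal on Computing}, 31(5):1501--1526, 2002.

\bibitem[Liu(2026)]{Liu2026}
Y.~Liu.
On the complexity of Bayesian signal processing.
arXiv:2608.29840, 2026.

\bibitem[Lyu et~al.(2017)]{LyuSuLi2017}
M.~Lyu, D.~Su, and N.~Li.
Understanding the sparse vector technique for differential privacy.
\emph{Proceedings of the VLDB Endowment}, 10(6):637--648, 2017.

\bibitem[Mironov(2012)]{Mironov2012}
I.~Mironov.
On significance of the least significant bits for differential privacy.
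In \emph{CCS}, 2012.

\bibitem[Murtagh and Vadhan(2016)]{MurtaghVadhan2016}
J.~Murtagh and S.~Vadhan.
The complexity of computing the optimal composition of differential privacy.
In \emph{TCC}, 2016.

\bibitem[Sahai and Vadhan(2003)]{SahaiVadhan2003}
A.~Sahai and S.~Vadhan.
A complete problem for statistical zero knowledge.
\emph{Journal of the ACM}, 50(2):196--249, 2003.

\bibitem[Stockmeyer(1985)]{Stockmeyer1985}
L.~Stockmeyer.
On approximation algorithms for \#P.
\emph{SIAM Journal on Computing}, 14(4):849--861, 1985.

\bibitem[Toda(1991)]{Toda1991}
S.~Toda.
PP is as hard as the polynomial-time hierarchy.
\emph{SIAM Journal on Computing}, 20(5):865--877, 1991.

\bibitem[Tor\'an(1991)]{Toran1991}
J.~Tor\'an.
Complexity classes defined by counting quantifiers.
\emph{Journal of the ACM}, 38(3), 1991.

\bibitem[Wagner(1986)]{Wagner1986}
K.~W. Wagner.
The complexity of combinatorial problems with succinct input representation.
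\emph{Acta Informatica}, 23(3):325--356, 1986.

\bibitem[Watson(2015)]{Watson2015}
T.~Watson.
The complexity of deciding statistical properties of samplable distributions.
\emph{Theory of Computing}, 11(1):1--34, 2015.

\end{thebibliography}

\appendix
\section{Omitted Proofs}
\label{app:proofs}

We identify bit strings with the nonnegative integers they represent, and we write a private bit as a sign $s\in\{-1,+1\}$. Outputs of different forms are encoded by distinct strings of a common length. All branching probabilities below are dyadic rationals of polynomial bit length, so fair coins realize them exactly.

For a circuit $\varphi(x,y,z)$ with $x\in\{0,1\}^n$ and $y,z\in\{0,1\}^m$, where $n\geq0$ and $m\geq1$, put
\[
M=2^m,\qquad
c(x,y)=|\{z:\varphi(x,y,z)=1\}|,\qquad
N(x)=|\{y:c(x,y)>M/2\}|.
\]
By Fact~\ref{fact:complete}, it is $\coNP^{\PP^{\PP}}$-hard to decide whether $N(x)\leq M/2$ for all $x$. The following lemma is the common part of Theorems~\ref{thm:exact} and~\ref{thm:blackwell}.

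\begin{lemma}
\label{lem:bias}
From $\varphi$ one can construct in polynomial time a program that, on input $x$, outputs an index $I$ and a sign $\zeta\in\{-1,+1\}$ with the following properties. The index is uniform on a set of size $2M^2$ that does not depend on $x$. Moreover, with $\beta_x(i):=\E[\zeta\mid I=i]$,
\begin{equation}
\label{eq:bias}
b(x):=\E\,|\beta_x(I)|=\theta+\frac{N(x)-M/2}{M^4},
\qquad\text{where }\theta:=\frac{M+1}{4M^2}.
\end{equation}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: Write the step function without subtraction.}

Let $t=M/2$, which is an integer with $t+1\leq M$. For $j\in\{0,\ldots,M\}$, set $\tau_j=j$ if $j\neq t+1$, and set $\tau_{t+1}=t$. Every integer $c\in[0,M]$ satisfies
\[
\sum_{j=0}^M|c-j|=\frac{c(c+1)}2+\frac{(M-c)(M-c+1)}2=\frac{M(M+1)}2-c(M-c).
\]
Replacing $j$ by $\tau_j$ changes this sum by $|c-t|-|c-t-1|$. This difference is $1$ if $c>t$ and $-1$ otherwise. Hence
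\begin{equation}
\label{eq:identity}
\sum_{j=0}^M|c-\tau_j|+c(M-c)=\frac{M(M+1)}2-1+2\cdot\one\{c>t\}.
\end{equation}

\noindent\textbf{Step 2: Realize each term as the bias of a sign.}

The program draws $y,z,z'\in\{0,1\}^m$ and $j\in\{0,\ldots,2M-1\}$ independently and uniformly, and it sets $I=(y,j)$. Note that $M+1\leq2M-1$. It then computes
\[
h=
\begin{cases}
\one\{z'=0\}\bigl(\varphi(x,y,z)-\one\{z<\tau_j\}\bigr), & j\leq M,\\
\varphi(x,y,z)\bigl(1-\varphi(x,y,z')\bigr), & j=M+1,\\
0, & j>M+1.
\end{cases}
\]
Thus $h\in\{-1,0,1\}$. If $h\neq0$, the program sets $\zeta=h$. Otherwise $\zeta$ is a fresh fair sign. The circuit consists of two copies of $\varphi$ and a constant number of comparisons of $O(m)$-bit integers.

Averaging over $z$, $z'$, and the fresh sign, and writing $c=c(x,y)$, we obtain
\[
M^2\beta_x(y,j)=
\begin{cases}
c-\tau_j, & j\leq M,\\
c(M-c), & j=M+1,\\
0, & j>M+1.
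\end{cases}
\]

\noindent\textbf{Step 3: Sum over the indices.}

Since $c(M-c)\geq0$, equation~\eqref{eq:identity} gives
\[
b(x)=\frac1{2M^2}\cdot\frac1{M^2}\left(M\left(\frac{M(M+1)}2-1\right)+2N(x)\right)
=\frac{M+1}{4M^2}+\frac{N(x)-M/2}{M^4}.\qedhere
\]
\end{proof}

The next lemma is the upper-bound argument of \citet{GNP2020}, which we recall for completeness.

\begin{lemma}
\label{lem:upper}
Given samplers $P,Q$ that use $r$ random bits and integers $u\geq0$ and $v\geq1$, the integer $v2^rD_{u/v}(P\|Q)$ is a $\sharpP^{\sharpP}$ function of the input.
\end{lemma}

\begin{proof}
This integer is the number of pairs $(o,k)$ such that $k$ is an integer and
\[
1\leq k\leq v\cdot2^rP(o)-u\cdot2^rQ(o).
\]
Such pairs have polynomial length. The numbers $2^rP(o)$ and $2^rQ(o)$ count random seeds, so two $\sharpP$ queries check the condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
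To show that a program is not private, guess an ordered pair of neighbors and evaluate their divergence by Lemma~\ref{lem:upper}. This proves membership.

For hardness, fix $\delta\in(0,1)$ and $\alpha=u/v\geq1$ in lowest terms. Given $\varphi$, we construct a program that is $(\alpha,\delta)$-private if and only if $N(x)\leq M/2$ for all $x$.

\noindent\textbf{Step 1: Choose the probabilities.}

Let $w$ be the largest power of $1/2$ such that
\[
\kappa:=2(u+v)w\leq\min\{\delta,1-\delta\}.
\]
If $\alpha>1$, let $\rho$ be the largest power of $1/2$ with $\alpha^2(1-\rho)\geq1$, and put $\lambda=uw\rho$. If $\alpha=1$, so that $u=v=1$, put $\rho=1$ and $\lambda=2w$. In both cases $0<\lambda\leq\kappa$. Since $\theta\leq1$, we have $\delta-\lambda\theta\geq0$.

Let $k$ be the least integer with $2^{-k}\leq\lambda/M^4$. Let $\delta_0$ be $\delta-\lambda\theta$ rounded down to a multiple of $2^{-k}$. Then $\delta_0\geq0$, $\delta_0+\kappa\leq1$, and
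\begin{equation}
\label{eq:rounding}
\delta_0+\lambda\theta\leq\delta<\delta_0+\lambda\theta+\frac{\lambda}{M^4}.
\end{equation}
The bit lengths of these numbers are polynomial in $m$ and in the bit lengths of $\alpha$ and $\delta$.

\noindent\textbf{Step 2: Define the program.}

The input of $\psi$ is a pair $(x,s)$ with $x\in\{0,1\}^n$ and $s\in\{-1,+1\}$. The program draws $(I,\zeta)$ by running the program of Lemma~\ref{lem:bias} on $x$, and it draws an independent fair sign $\xi$. It sets $\zeta'=\zeta$ with probability $\rho$ and $\zeta'=\xi$ otherwise. Using fresh coins, it outputs
\[
\begin{cases}
(s,I,\zeta') & \text{with probability }2uw,\\
(-s,I,\xi) & \text{with probability }2vw,\\
s & \text{with probability }\delta_0,\\
\bot & \text{with probability }1-\kappa-\delta_0.
\end{cases}
\]
The circuit $\psi$ can be written down in polynomial time.

\noindent\textbf{Step 3: Neighbors that differ in $x$.}

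For a fixed $s$, the input $x$ affects only the first two branches, whose total probability is $\kappa$. Hence, for all $x$ and $x'$,
\[
D_\alpha(\psi_{x,s}\|\psi_{x',s})\leq D_1(\psi_{x,s}\|\psi_{x',s})\leq\kappa\leq\delta.
\]

\noindent\textbf{Step 4: Neighbors that differ in $s$.}

Fix $x$ and $s$. Write $P=\psi_{x,s}$, $Q=\psi_{x,-s}$, and $\pi=1/(2M^2)$. We evaluate \eqref{eq:divergence} output by output.

The output $s$ contributes $\delta_0$, because $Q$ never produces it. The output $-s$ contributes nothing, because $P$ never produces it. The output $\bot$ contributes nothing, because it is equally likely under $P$ and $Q$ and $\alpha\geq1$.

For an index $i$ and a sign $\sigma$,
\[
P(s,i,\sigma)=uw\pi\bigl(1+\rho\sigma\beta_x(i)\bigr),
\qquad
Q(s,i,\sigma)=vw\pi.
\]
Since $\alpha v=u$, the difference $P-\alpha Q$ at this output is $uw\pi\rho\sigma\beta_x(i)$. Summing the positive parts over $i$ and $\sigma$ gives $uw\rho\,b(x)$.

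At the output $(-s,i,\sigma)$ the two probabilities are interchanged, so
\[
P(-s,i,\sigma)-\alpha Q(-s,i,\sigma)=vw\pi\Bigl(1-\alpha^2\bigl(1+\rho\sigma\beta_x(i)\bigr)\Bigr).
\]
If $\alpha>1$, this is nonpositive, because $|\beta_x(i)|\leq1$ and $\alpha^2(1-\rho)\geq1$. If $\alpha=1$, it equals $-w\pi\sigma\beta_x(i)$, and the positive parts sum to $w\,b(x)$. In both cases, the definition of $\lambda$ and \eqref{eq:bias} yield
\begin{equation}
\label{eq:exact-divergence}
D_\alpha(\psi_{x,s}\|\psi_{x,-s})=\delta_0+\lambda b(x)
=\delta_0+\lambda\theta+\frac{\lambda}{M^4}\left(N(x)-\frac M2\right).
\end{equation}

\noindent\textbf{Step 5: Conclude.}

The number $N(x)-M/2$ is an integer. By \eqref{eq:rounding}, the right-hand side of \eqref{eq:exact-divergence} is at most $\delta$ if and only if $N(x)\leq M/2$. Steps 3 and 4 cover all ordered pairs of neighbors. Therefore $\psi$ is $(\alpha,\delta)$-private if and only if $N(x)\leq M/2$ for all $x$.
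\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:collapse}]
The hypothesis and Theorem~\ref{thm:exact} imply $\coNP^{\PP^{\PP}}\subseteq\coNP^{\PP}$. We show by induction that $\mathsf{C}_k\mathsf{P}\subseteq\coNP^{\PP}$ for every $k\geq1$. This is clear for $k=1$. If it holds for $k$, then
\[
\mathsf{C}_{k+1}\mathsf{P}=\PP^{\mathsf{C}_k\mathsf{P}}
\subseteq\PP^{\NP^{\PP}}
\subseteq\mathsf{P}^{\PP^{\PP}}
\subseteq\coNP^{\PP^{\PP}}
\subseteq\coNP^{\PP}.
\]
The second inclusion is Fact~\ref{fact:toda} relative to a $\PP$-complete oracle. The last assertion of the corollary holds because verification of pure privacy is in $\coNP^{\PP}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
By Lemma~\ref{lem:upper}, the problem compares a $\sharpP^{\sharpP}$ function with a given threshold, so it is in $\PP^{\PP}$. For hardness, apply the construction of Theorem~\ref{thm:exact} with $\alpha=1$ and $n=0$. The two values of $s$ give two samplers. By \eqref{eq:rounding} and \eqref{eq:exact-divergence}, their statistical distance exceeds $\delta$ if and only if $N>M/2$. Deciding this is $\PP^{\PP}$-hard by Fact~\ref{fact:complete}.
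\end{proof}

Theorems~\ref{thm:eps-slack} and~\ref{thm:pure-slack} use the following consequence of approximate counting.

\begin{lemma}
\label{lem:separator}
Fix $1\leq\alpha<\alpha'$. To every pair of samplers $P,Q$ one can assign a set $S$ such that
\begin{equation}
\label{eq:separator}
\{o:P(o)>\alpha'Q(o)\}\subseteq S\subseteq\{o:P(o)>\alpha Q(o)\},
\end{equation}
and such that, given $P$, $Q$, and $o$, membership of $o$ in $S$ is decidable in $\mathsf{P}^{\Sigma_2^p}$. Under the hypothesis of Fact~\ref{fact:derandomization}, $\mathsf{P}^{\Sigma_2^p}$ can be replaced by $\mathsf{P}^{\NP}$.
\end{lemma}

\begin{proof}
Choose a rational $\gamma>1$ with $\alpha\gamma^4\leq\alpha'$. Use the deterministic algorithm of Fact~\ref{fact:approximate}, or of Fact~\ref{fact:derandomization}, to compute approximations $\widetilde P(o)$ and $\widetilde Q(o)$ within a factor $\gamma$. Let
\[
S=\{o:\widetilde P(o)>\alpha\gamma^2\widetilde Q(o)\}.
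\]
If $P(o)>\alpha'Q(o)$, then
\[
\widetilde P(o)\geq P(o)/\gamma>\alpha'Q(o)/\gamma\geq\alpha'\widetilde Q(o)/\gamma^2\geq\alpha\gamma^2\widetilde Q(o).
\]
Conversely, if $o\in S$, then $\gamma P(o)\geq\widetilde P(o)>\alpha\gamma^2\widetilde Q(o)\geq\alpha\gamma Q(o)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps-slack}]
\mbox{}\par
\noindent\textbf{Step 1: Membership.}

Consider the nondeterministic machine that guesses neighbors $x,x'$, sets $P=\psi_x$ and $Q=\psi_{x'}$, and reports a violation if
\begin{equation}
\label{eq:test}
P(S)-\alpha Q(S)>\delta,
\end{equation}
where $S$ is given by Lemma~\ref{lem:separator}. After clearing denominators, the left-hand side is a difference of two $\sharpP^{\Sigma_2^p}$ functions. Thus \eqref{eq:test} is decidable in $\PP^{\Sigma_2^p}$, and hence in $\mathsf{P}^{\PP}$ by Fact~\ref{fact:toda}. The whole procedure is therefore an $\NP^{\PP}$ computation.

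If $\psi$ is $(\alpha,\delta)$-private, then \eqref{eq:test} fails for every guess, by \eqref{eq:divergence}. If $\psi$ is not $(\alpha',\delta)$-private, some guess has $D_{\alpha'}(P\|Q)>\delta$. By \eqref{eq:separator}, every $o\in S$ has $P(o)-\alpha Q(o)>0$, and
\[
P(S)-\alpha Q(S)\geq\sum_{o:\,P(o)>\alpha'Q(o)}\bigl(P(o)-\alpha Q(o)\bigr)\geq D_{\alpha'}(P\|Q)>\delta.
\]
So this guess reports a violation.

\noindent\textbf{Step 2: Hardness.}

Let $\varphi(x,y)$ be a circuit with $y\in\{0,1\}^m$ and $m\geq1$, and put $p(x)=\Pr_y[\varphi(x,y)=1]$. By Fact~\ref{fact:complete}, it is $\coNP^{\PP}$-hard to decide whether $p(x)\leq1/2$ for all $x$. Let $\kappa\leq\min\{\delta,1-\delta\}$ be a power of $1/2$. Let $\delta_0$ be $\delta-\kappa/2$ rounded down to a multiple of $\kappa2^{-m}$.

On input $(x,s)$, the program outputs $s$ with probability $\delta_0$. With a further probability $\kappa$, it draws $y$ uniformly and outputs $s$ if $\varphi(x,y)=1$. In all other cases it outputs $\bot$.

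Neighbors that differ in $x$ have statistical distance at most $\kappa\leq\delta$. For neighbors that differ in $s$, both $D_\alpha$ and $D_{\alpha'}$ equal $\delta_0+\kappa p(x)$. This is at most $\delta$ if $p(x)\leq1/2$. If $p(x)>1/2$, then $p(x)\geq1/2+2^{-m}$, and it exceeds $\delta$. So the program is $(\alpha,\delta)$-private if $p(x)\leq1/2$ for all $x$, and otherwise it is not $(\alpha',\delta)$-private.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure-slack}]
For the upper bounds, guess neighbors and an output $o$, and report a violation if $o$ belongs to the set $S$ of Lemma~\ref{lem:separator}. By \eqref{eq:separator}, no guess succeeds on an $(\alpha,0)$-private program, and some guess succeeds on a program that is not $(\alpha',0)$-private. This is a computation in $\NP^{\Sigma_2^p}=\Sigma_3^p$. Under the derandomization hypothesis, it is in $\NP^{\NP}=\Sigma_2^p$.

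For hardness, consider a sentence $\forall y\,\exists z\,\varphi(y,z)$ with $y,z\in\{0,1\}^m$. Let $M=2^m$, and let $c(y)$ count the satisfying $z$. Choose an integer $k\geq1/(\alpha-1)$, and let $e$ be the least integer with $kM+1\leq2^e(1-1/\alpha)$.

The only input of the program is $s$. It draws $y$ and an integer $U\in[0,2^e)$ uniformly. It outputs $y$ if
\[
\bigl(U<kM\ \text{ and }\ \varphi(y,U\bmod M)=1\bigr)
\qquad\text{or}\qquad
\bigl(U=kM\ \text{ and }\ s=+1\bigr),
\]
and it outputs $\bot$ otherwise. Thus
\[
\psi_{+1}(y)=\frac{kc(y)+1}{M2^e},\qquad
\psi_{-1}(y)=\frac{kc(y)}{M2^e},\qquad
\psi_{\pm1}(\bot)\in[1/\alpha,1].
\]
If the sentence is true, then $c(y)\geq1$ for all $y$. The two probabilities of each $y$ are then within a factor $1+1/k\leq\alpha$, and those of $\bot$ are within a factor $\alpha$. Hence the program is $(\alpha,0)$-private. If the sentence is false, some $y$ has $\psi_{+1}(y)>0=\psi_{-1}(y)$, and the program is not $(\alpha',0)$-private.
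\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta-slack}]
For hardness, given a circuit $\varphi(x)$, let the program on input $(x,s)$ output $s$ if $\varphi(x)=1$ and $\bot$ otherwise. If $\varphi$ is unsatisfiable, the output is constant. Otherwise some pair of neighbors has $D_{\alpha'}=1>\delta'$.

For membership, we give an interactive proof of violation. Let $g=\delta'-\delta$, and let $k$ be a sufficiently large constant depending on $\alpha$ and $g$.
\begin{enumerate}
\item The prover sends neighbors $x,x'$. Write $P=\psi_x$ and $Q=\psi_{x'}$.
\item Independently for $j=1,\ldots,k$, the verifier secretly picks $P$ or $Q$ by a fair coin and draws $o_j$ from it. The verifier sends $o_1,\ldots,o_k$.
\item The prover returns $a_1,\ldots,a_k\in\{0,1\}$.
\end{enumerate}
Let $Z_j=2$ if $o_j$ was drawn from $P$, and let $Z_j=-2\alpha$ otherwise. The verifier is convinced if $x,x'$ are neighbors and $\frac1k\sum_ja_jZ_j>\delta+g/2$. For every set $S$,
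\begin{equation}
\label{eq:score}
\E\bigl[\one\{o_j\in S\}Z_j\bigr]=P(S)-\alpha Q(S).
\end{equation}

Suppose that $\psi$ is not $(\alpha',\delta')$-private. The prover chooses neighbors with $D_\alpha(P\|Q)\geq D_{\alpha'}(P\|Q)>\delta'$ and answers $a_j=\one\{P(o_j)>\alpha Q(o_j)\}$. The scores $a_jZ_j$ are independent and bounded, with mean greater than $\delta+g$. By Hoeffding's inequality, the verifier is convinced with probability at least $2/3$.

Suppose instead that $\psi$ is $(\alpha,\delta)$-private, and fix any prover, which we may take to be deterministic. Let $m_j=\E[Z_j\mid o_j]$. Then
\[
\frac1k\sum_ja_jZ_j\leq\frac1k\sum_j(m_j)_++\frac1k\sum_ja_j(Z_j-m_j).
\]
The variables $(m_j)_+$ are independent and bounded. By \eqref{eq:score}, their mean is $D_\alpha(P\|Q)\leq\delta$. Conditional on $o_1,\ldots,o_k$, the answers $a_j$ are fixed, and the variables $Z_j-m_j$ are independent and bounded with mean zero. By Hoeffding's inequality, each of the two averages exceeds its mean by more than $g/4$ with probability at most $1/6$. So the verifier is convinced with probability at most $1/3$.

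By Fact~\ref{fact:am}, the gap problem is in $\coAM$. Under the hypothesis of Fact~\ref{fact:derandomization}, it is in $\coNP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blackwell}]
Write $H(\alpha)=D_\alpha(P\|Q)$ and $H'(\alpha)=D_\alpha(P'\|Q')$. By Fact~\ref{fact:blackwell}, $(P,Q)$ dominates $(P',Q')$ if and only if $H'\leq H$ on $[0,\infty)$.

\noindent\textbf{Step 1: Membership.}

Let $T$ consist of $0$ and the ratios $P(o)/Q(o)$ with $Q(o)>0$. The function $H$ is affine between consecutive points of $T$ and constant beyond the largest one. The function $H'$ is convex and nonincreasing. Hence $H'\leq H$ holds everywhere if it holds on $T$. Moreover, $H(0)=H'(0)=1$.

To refute dominance, it therefore suffices to guess $o$, check that $Q(o)>0$, compute $\alpha=P(o)/Q(o)$, and check that $H'(\alpha)>H(\alpha)$. By Lemma~\ref{lem:upper}, this is an $\NP^{\PP^{\PP}}$ computation.

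\noindent\textbf{Step 2: Give each $x$ its own interval of likelihood ratios.}

Given $\varphi$, let $L=2^n$. Draw $x\in\{0,\ldots,L-1\}$ and a sign $\sigma$ uniformly, and draw $(I,\zeta)$ by running the program of Lemma~\ref{lem:bias} on $x$. The sampler $Q'$ outputs $(x,I,\sigma)$. The sampler $P'$ outputs $(x,I,\sigma)$ with probability $(2x+1+\sigma\zeta)/(2L)$, and it outputs $\bot$ otherwise.

Then $P'(\bot)=1/2$ and $Q'(\bot)=0$. The likelihood ratio of the output $(x,i,\sigma)$ is
\[
\frac{2x+1+\sigma\beta_x(i)}{2L}\in\left[\frac xL,\frac{x+1}L\right].
\]
Define $G_x(\tau)=\E\bigl(\sigma\beta_x(I)-\tau\bigr)_+$. It follows that
\begin{equation}
\label{eq:second-experiment}
H'(\alpha)=\frac12+\frac1{2L^2}\sum_{x=0}^{L-1}G_x(2L\alpha-2x-1).
\end{equation}

\noindent\textbf{Step 3: Construct the benchmark.}

Define $(P,Q)$ in the same way, but from a pair $(I,\zeta)$ that does not depend on $x$. With probability $\theta$, let $I=1$ and $\zeta=1$. Otherwise let $I=0$ and let $\zeta$ be a fair sign. Here $\E[\zeta\mid I]=I$, so with $G(\tau)=\E(\sigma I-\tau)_+$,
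\begin{equation}
\label{eq:first-experiment}
H(\alpha)=\frac12+\frac1{2L^2}\sum_{x=0}^{L-1}G(2L\alpha-2x-1).
\end{equation}
Since $\theta$ is dyadic, all four samplers can be constructed in polynomial time.

\noindent\textbf{Step 4: Compare the experiments.}

The variables $\sigma\beta_x(I)$ of Step 2 and $\sigma I$ of Step 3 lie in $[-1,1]$ and have mean zero. Hence $G_x(\tau)=G(\tau)=(-\tau)_+$ whenever $|\tau|\geq1$. Furthermore, $G_x$ is convex, $G$ is affine on each of $[-1,0]$ and $[0,1]$, and
\[
G_x(0)=\frac{b(x)}2,\qquad G(0)=\frac\theta2.
\]

If $N(x)\leq M/2$ for all $x$, then \eqref{eq:bias} gives $b(x)\leq\theta$ for all $x$. By convexity, $G_x\leq G$ everywhere, and so $H'\leq H$.

If $N(x^*)>M/2$ for some $x^*$, take $\alpha=(2x^*+1)/(2L)$. The terms of \eqref{eq:second-experiment} and \eqref{eq:first-experiment} with $x\neq x^*$ are evaluated at $\tau=2(x^*-x)$, so they coincide. The remaining terms satisfy $G_{x^*}(0)>G(0)$. Hence $H'(\alpha)>H(\alpha)$.

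Thus $(P,Q)$ dominates $(P',Q')$ if and only if $N(x)\leq M/2$ for all $x$.
\end{proof}

\section{Preliminaries}
\label{app:prelim}

\subsection{Complexity classes}

A $\sharpP$ function counts the accepting paths of a nondeterministic polynomial-time machine. A language is in $\PP$ if membership is equivalent to one such function exceeding another. A superscript gives the machine an oracle. The \emph{counting hierarchy} $\CH$ is the union of the classes $\mathsf{C}_1\mathsf{P}=\PP$ and $\mathsf{C}_{k+1}\mathsf{P}=\PP^{\mathsf{C}_k\mathsf{P}}$. The \emph{polynomial hierarchy} $\mathsf{PH}$ is the union of $\Sigma_1^p=\NP$ and $\Sigma_{k+1}^p=\NP^{\Sigma_k^p}$, and $\Pi_k^p$ consists of the complements of languages in $\Sigma_k^p$. Deciding sentences of the form $\forall y\,\exists z\,\varphi(y,z)$ is $\Pi_2^p$-complete. The class $\mathsf{AM}$ consists of problems with two-message public-coin interactive proofs, and $\coAM$ consists of their complements.

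A gap problem belongs to a class if a machine or protocol of the corresponding kind is correct on all instances that must be accepted or rejected. A reduction to a gap problem must produce only such instances.

\subsection{Known results}

\begin{fact}[\citealp{Wagner1986,Toran1991}]
\label{fact:complete}
Let $\mathsf{M}y$ mean ``for strictly more than half of all $y$.'' For a Boolean circuit $\varphi$, deciding sentences of the forms
\[
\exists x\,\mathsf{M}y\;\varphi(x,y),\qquad
\mathsf{M}y\,\mathsf{M}z\;\varphi(y,z),\qquad
\exists x\,\mathsf{M}y\,\mathsf{M}z\;\varphi(x,y,z)
\]
is complete for $\NP^{\PP}$, $\PP^{\PP}$, and $\NP^{\PP^{\PP}}$, respectively.
\end{fact}

Unused variables do not affect these sentences, so we may assume that $y$ and $z$ have the same positive length.

\begin{fact}[\citealp{Toda1991}]
\label{fact:toda}
$\PP^{\mathsf{PH}}\subseteq\mathsf{P}^{\PP}$. The inclusion holds relative to every oracle.
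\end{fact}

\begin{fact}[\citealp{Stockmeyer1985,JVV1986}]
\label{fact:approximate}
Fix $\gamma>1$. Given a circuit with $c$ satisfying assignments, a number in $[c/\gamma,\gamma c]$ can be computed in deterministic polynomial time with a $\Sigma_2^p$ oracle. It can also be computed with probability at least $2/3$ in randomized polynomial time with an $\NP$ oracle.
\end{fact}

\begin{fact}[\citealp{GoldwasserSipser1986,BabaiMoran1988}]
\label{fact:am}
Every language or gap problem with a constant-round private-coin interactive proof is in $\mathsf{AM}$.
\end{fact}

\begin{fact}[\citealp{KvM2002}]
\label{fact:derandomization}
Suppose that some language decidable in time $2^{O(n)}$ requires circuits with \textsc{Sat} gates of size $2^{\Omega(n)}$ for all large $n$. Then there is a polynomial-time pseudorandom generator with logarithmic seed length against circuits with \textsc{Sat} gates. Consequently, every language or gap problem in $\mathsf{AM}$ is in $\NP$. Taking the median over all seeds also makes the $\NP$-oracle algorithm of Fact~\ref{fact:approximate} deterministic.
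\end{fact}

\begin{fact}[\citealp{Blackwell1953}]
\label{fact:blackwell}
A two-state experiment $(P,Q)$ dominates $(P',Q')$ if and only if it has no larger Bayes error in testing between the two states, under every prior. Equivalently, $D_\alpha(P\|Q)\geq D_\alpha(P'\|Q')$ for all $\alpha\geq0$.
\end{fact}

\end{document}
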